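\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\myparagraph}[1]{\bigskip\noindent\textbf{#1}.}
\newcommand{\mycase}[1]{\smallskip\noindent\underline{Case~#1}:}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\mysum}{\mathsf{sum}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Reach}{\textsc{MixReachability}}
\newcommand{\Prod}{\textsc{MixProducibility}}

\title{Mixing Graphs Beyond Perfect Mixability:\\ Undecidability of Mix-Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mixing graph is a network of micro-mixers, each of which replaces two droplets by two droplets of their average concentration. Coviello Gonzalez and Chrobak characterized the droplet sets that such a graph can mix perfectly, and they solved this case in polynomial time. They left open the general problem, \emph{mix-reachability}, in which the target set is arbitrary. We settle this problem by proving that it is undecidable. This holds even if the number of droplets is a fixed constant and the input consists of one droplet of pure reactant together with pure buffer. It follows that the minimum waste of a target set is not computable, and that the size, depth and precision of mixing graphs admit no computable bound. We also show that it is undecidable whether a given linear mapping is realized by a mixing graph.
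\end{abstract}

\section{Introduction}
\label{sec:intro}

Sample preparation on a microfluidic chip consists of diluting one fluid, the \emph{reactant}, with another, the \emph{buffer}. On droplet-based chips this is done by \emph{micro-mixers}. A micro-mixer takes two unit droplets, with reactant concentrations $x$ and $y$, and returns two unit droplets with concentration $\frac12(x+y)$. An acyclic network of micro-mixers is called a \emph{mixing graph}. It converts a multiset $I$ of input droplets into a multiset $T$ of equally many output droplets, and we then say that $T$ is \emph{reachable} from $I$. All concentrations are \emph{binary numbers}, that is, rationals whose denominator is a power of $2$. The number of fractional bits of such a number is its \emph{precision}.

The two basic decision problems about this model were formulated by Coviello Gonzalez and Chrobak~\cite{CC18}.

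\begin{description}
\item[\Reach:] Given $I$ and $T$, is $T$ reachable from $I$?
\item[\Prod:] Given $T$, is $T$ reachable from a multiset of $0$'s and $1$'s?
\end{description}

If a target set is not producible, one may still obtain it along with some unwanted droplets, called \emph{waste}. Thus {\Prod} asks whether the minimum waste of $T$ is zero.

\myparagraph{Related work}
Dilution algorithms go back to Thies \emph{et al.}~\cite{Thies} and Roy \emph{et al.}~\cite{Roy}. Dinh \emph{et al.}~\cite{Dinh} minimize waste by integer programming, over graphs whose depth is at most the precision of the target. It was shown in~\cite{CC18} that this restriction on depth can exclude all optimal graphs.

The closest earlier result is the main theorem of~\cite{CC18}, which solves {\Reach} when all droplets in $T$ are equal. Let $C$ be a multiset of at least four integers whose average $\mu$ is an integer. The theorem says that $C$ can be mixed perfectly if and only if, for every odd $b$ modulo which the elements of $C$ are all congruent, they are also congruent to $\mu$. In that case one extra bit of precision and polynomially many mixers suffice, and the graph can be found in polynomial time. For general targets, the same paper proves NP-hardness when the depth is restricted to a constant. It leaves open whether {\Prod} is decidable, and it also raises the problem of deciding whether a given linear mapping is realized by a mixing graph. The decidability question is repeated in~\cite{CC19}, and we know of no later progress on it.

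Repeated averaging has also been studied as a random process~\cite{CDSZ} and as a transport problem on graphs~\cite{HH,Gollin}. Undecidability is familiar for matrix semigroups whose generators may be chosen freely~\cite{Paterson}. Here there is no such freedom: the only operation is averaging, and it may be applied to any two droplets at any time.

\myparagraph{Our results}
We determine the status of {\Reach} for the whole range of targets. Let $I_n$ consist of one droplet $1$ and $n-1$ droplets $0$.

\begin{theorem}\label{thm:main}
There is a constant $n_0$ such that, for each fixed $n\ge n_0$, the following statements hold.
\begin{description}
\item[(a)] It is undecidable whether a given $T$ is reachable from $I_n$; in fact, this problem is complete for the recursively enumerable sets. Hence {\Prod} and {\Reach} are undecidable, and the minimum waste is not computable.
\item[(b)] No computable function of $T$ bounds the size, the depth, or the precision needed to convert $I_n$ into a reachable set $T$.
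\item[(c)] It is undecidable whether a given $n\times n$ matrix of binary numbers is the linear mapping of some mixing graph.
\end{description}
\end{theorem}

So none of the three conclusions of the perfect mixability theorem extends to arbitrary targets, even in a weakened form. There is no decidable characterization, no computable bound on size or precision, and no algorithm. Part~(b) also shows that the method of~\cite{Dinh} cannot be made exact by raising its depth limit.

We derive Theorem~\ref{thm:main} from the following more precise statement, in which all targets lie on one line.

\begin{theorem}\label{thm:line}
Let $\Lambda\subseteq\Z_{\ge0}$ be recursively enumerable. For each sufficiently large $n$ there are binary numbers $p_1,q_1,\dots,p_n,q_n$ and an integer $\ell_0$ with the following property. For all $\ell\ge\ell_0$, the multiset $T_\ell=\{p_i+q_i4^{-\ell}\}_{i=1}^n$ has its values in $[0,1]$, and it is reachable from $I_n$ if and only if $\ell\in\Lambda$.
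\end{theorem}

The proof is a reduction from Hilbert's tenth problem. Four droplets that are mixed among themselves can guess an arbitrary integer, encoded in their tiny deviations from their average. Three droplets can multiply a deviation by an arbitrary power of $-\frac12$. Together with linear equations, these two operations suffice to express multiplication. That addition and multiplication by unknown powers of a prime lead to undecidability is due to Pheidas~\cite{Pheidas}, following Denef~\cite{Denef}; see also Rybalov~\cite{Rybalov}. Section~\ref{sec:systems} adapts their idea to our setting. The main difficulty is to force an \emph{arbitrary} mixing graph to follow the intended circuit, although the circuit's intermediate values are unknown and have unbounded precision.

\myparagraph{Overview of the paper}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:aux} analyzes four droplets and shows how a target set can force mixing steps. Section~\ref{sec:systems} encodes $\Lambda$ by a system of constraints, and Section~\ref{sec:construction} turns this system into the sets $T_\ell$. The two implications of Theorem~\ref{thm:line} are proved in Sections~\ref{sec:necessity} and~\ref{sec:sufficiency}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:consequences}.

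\section{Preliminaries}
\label{sec:prelim}

A \emph{configuration} is a finite multiset of binary numbers. As in~\cite{CC18}, we write $f:x$ for $f$ copies of $x$ and $\mysum(A)$ for the sum of $A$. Unions add multiplicities. By $v(x)$ we denote the exponent of $2$ in $x$, with $v(0)=\infty$.

We write $A\leadsto B$ if $B$ is reachable from $A$. This relation is preserved by shifting and scaling, so we allow values outside $[0,1]$. We view a mixing graph as a sequence of \emph{steps}, one for each mixer, listed in any topological order. Steps that mix two equal values change nothing, and we always omit them. Thus each step produces a value strictly between the two values it mixes. Any $2^k$ droplets can be mixed perfectly, by mixing each half recursively and then pairing up the halves~\cite{CC18}.

\begin{observation}\label{obs:sums}
A step preserves the total sum. For each $j$, it does not increase the sum of the $j$ largest values, and it does not decrease the sum of the $j$ smallest values.
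\end{observation}

We often mark one droplet and follow its fluid. The marked droplet is \emph{colored}, and so are both outputs of every step that has a colored input.

\begin{observation}\label{obs:color}
Suppose that all values are non-negative and the marked droplet has value $F$. When exactly $j$ droplets are colored, each of them has value at least $2^{1-j}F$.
\end{observation}

\begin{proof}
Mixing two colored droplets does not lower the smallest colored value. Coloring one more droplet at most halves it.
\end{proof}

The last observation underlies the treatment of three droplets in~\cite{CC18}.

\begin{observation}\label{obs:three}
After at least one step, a configuration of three droplets has the form $\{y,y,y'\}$. Each further step multiplies $y-y'$ by $-\frac12$.
\end{observation}

\section{Some Auxiliary Lemmas}
\label{sec:aux}

\subsection{Mixing Four Droplets}

The configuration $\{1,2,4,8\}$ has average $\frac{15}{4}$. The next two lemmas say that, close to this average, it can produce any even integer as a ratio of two deviations, and that such ratios obey a $2$-adic restriction.

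\begin{lemma}\label{lem:guess}
For each integer $\beta$ and all sufficiently large $k$,
\[
\{1,2,4,8\}\;\leadsto\;\tfrac{15}{4}+2^{-k}\{1,\,1,\,2\beta,\,-2-2\beta\}.
\]
\end{lemma}

\begin{proof}
Mix $1$ with $2$, and then mix the two outputs with $4$ and $8$. This gives $\frac{15}{4}+\{1,1,-1,-1\}$. From now on we subtract $\frac{15}{4}$. For integers $\beta,\gamma$, let
\[
A(\beta,\gamma)=\{-\beta-\gamma,\,-\beta-\gamma,\,2\beta,\,2\gamma\}.
\]
Call $(\beta,\gamma)$ \emph{good} if $\{1,1,-1,-1\}\leadsto2^{-k}A(\beta,\gamma)$ for all large $k$. We show that every coprime pair with odd sum is good. The lemma is the case $\gamma=-1-\beta$.

One step gives $\{0,0,1,-1\}$, and a second step gives either of $\frac12A(\pm1,0)$. Also, $A(\pm1,0)\leadsto\frac12A(\mp1,0)$. So the pairs $(\pm1,0)$ are good.

By symmetry, it remains to consider pairs in which $\gamma$ is even and non-zero. Let $(\beta',\gamma')=(-\beta-\gamma/2,\,\gamma/2)$. This pair is again coprime with odd sum. We have
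\[
2A(\beta',\gamma')=\{2\beta,\,2\beta,\,-4\beta-2\gamma,\,2\gamma\},
\]
and mixing $2\beta$ with $-4\beta-2\gamma$ yields $A(\beta,\gamma)$. So $(\beta,\gamma)$ is good if $(\beta',\gamma')$ is. Now $|\beta'|+|\gamma'|\le|\beta|+|\gamma|$, and the inequality is strict if $\beta\gamma<0$. If $\beta\gamma>0$ then $\beta'\gamma'<0$. Hence this descent ends, up to symmetry, at one of the pairs $(\pm1,0)$.
\end{proof}

\begin{lemma}\label{lem:valuation}
Suppose that $\{1,2,4,8\}\leadsto\frac{15}{4}+\{a,a,b,b'\}$, where $a\ne0$ and $|a|,|b|,|b'|<\frac14$. Then $b=-a$ or $v(b)>v(a)$.
\end{lemma}

\begin{proof}
Subtract $\frac{15}{4}$, so that the sum is $0$. Call a configuration \emph{regular} if it has one of the forms
\[
\text{(i) }\{x,x,-x,-x\},\qquad\text{(ii) }\{0,0,x,-x\},\qquad\text{(iii) }\{x,x,y,z\}\text{ with }v(y)\ne v(z).
\]
In form~(iii) we have $x=-\frac12(y+z)$, so $v(x)$ is smaller than both $v(y)$ and $v(z)$.

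Steps preserve regularity. Form~(i) leads to~(ii), and form~(ii) leads to~(i) or~(iii). In form~(iii), mixing $y$ with $z$ leads to~(i). Mixing $x$ with $y$ leaves $x$ and $z$ untouched, and so it leads to~(iii); the same holds for mixing $x$ with $z$.

Now suppose that a step produces $x,x$, leaves $y,z$ untouched, and its result is not regular. Then $v(y)=v(z)$, so $v(x)=v(y+z)-1\ge v(y)$. The initial values lie in $\frac14\Z$. By induction, so do the values of every reachable configuration that is not regular.

Therefore $\{a,a,b,b'\}$ is regular. Since $a\neq0$ is repeated, the form is~(i), giving $b=-a$, or it is~(iii) with $x=a$, giving $v(b)>v(a)$.
\end{proof}

\subsection{Forced Steps}

Fix a small power of two $\omega<\frac12$. For a power of two $c\ge\omega$, define the \emph{chain}
\[
K(c)=\{c,\;c/2,\;c/4,\;\dots,\;2\omega,\;\omega,\;\omega\}.
\]
Its sum is $2c$. We first show that a single target droplet can force the input to be turned into a chain.

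\begin{lemma}\label{lem:chain}
Let $2c=2^N\omega$ with $N\ge1$, and let $\omega\in T$. Then $\{2c,\,N:0\}\leadsto T$ if and only if $K(c)\leadsto T$.
\end{lemma}

\begin{proof}
Call a step a \emph{dilution} if one of its inputs is $0$. A path of $N$ dilutions, each using an output of the previous one, produces $K(c)$. This proves one implication.

Conversely, consider a sequence that produces $T$. It has at most $N$ dilutions. The smallest positive value can decrease only in a dilution, and then by a factor of at most $2$. Since it falls from $2^N\omega$ to $\omega$, there are exactly $N$ dilutions, and the $j$th one produces the value $2^{N-j}\omega$. Right after it, all other positive droplets are larger, and mixing positive droplets cannot create this value. So each dilution after the first uses an output of the previous one. The dilutions thus form a path, and we can perform them first.
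\end{proof}

The following lemmas let us remove the top of a chain without any assumption on the remaining part $U$ of the target.

\begin{lemma}\label{lem:topfour}
Let $h\ge1$ be a power of two. Suppose that $K(8h)\leadsto O\cup U$, where $|O|=4$ and $\mysum(O)>15h-h/4$. Then $\{h,2h,4h,8h\}\leadsto O$ and $K(h/2)\leadsto U$.
\end{lemma}

\begin{proof}
As long as the four largest droplets are not mixed with the others, they are at least $h$ and have sum $15h$, while the others are at most $h/2$. After a first step between the two groups, any four droplets would have sum at most $15h-h/4$. By Observation~\ref{obs:sums}, there is no such step. At the end, any four droplets other than the upper group have sum at most $15h-h/2$, so this group is $O$.
\end{proof}

A chain has no large gaps, but a target can force one to open. For a power of two $c\ge\frac12$, let $b_i=2^{255-i}c$ and $f_i=(i+2)b_{i+1}$. Then
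\[
f_0=b_0,\qquad f_i=\tfrac12(f_{i-1}+b_i),\qquad f_{254}=256c.
\]
We call the $255$ chain elements $b_0,\dots,b_{254}$ the \emph{block} above $c$, and we put $B(c)=\{f_1,\dots,f_{254}\}$. Mixing $f_{i-1}$ with $b_i$ for $i=1,\dots,254$ converts this block into $B(c)\cup\{256c\}$.

\begin{lemma}\label{lem:block}
If $K(2^{255}c)\leadsto B(c)\cup V$ then $\{256c\}\cup K(c)\leadsto V$.
\end{lemma}

\begin{proof}
By conservation, $\mysum(V)=258c<510c=f_{253}$, and all values in $V$ are non-negative. We prove by induction on $i=0,\dots,254$ that
\[
\{f_i\}\cup K(b_{i+1})\;\leadsto\;\{f_{i+1},\dots,f_{254}\}\cup V.
\]
For $i=0$ this is the assumption. Suppose that it holds for $i-1$. All target values are smaller than $f_{i-1}$, so the droplet $f_{i-1}$ is mixed at some time. Until then, all other values are at most $b_i<f_i$, and only the original droplet $b_i$ can have value $b_i$. If $f_{i-1}$ were mixed with anything smaller, all values would drop below $f_i$, although $f_i$ is in the target. So $f_{i-1}$ is mixed with the original $b_i$, and we can perform this step first. The two droplets $f_i$ are now the largest, and this value cannot be created again. Hence one of them is never mixed, and we delete it from both sides.
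\end{proof}

\begin{lemma}\label{lem:peel}
Let $F=256c$. Suppose that $K(2^{255}c)\leadsto B(c)\cup O\cup U$, where $|O|=m\le4$ and $\mysum(O)\ge F$. Then there is a configuration $Z$ of $m-1$ values in $[0,c]$ such that
\[
K(c)\leadsto Z\cup U\qquad\text{and}\qquad\{F\}\cup Z\leadsto O.
\]
If $F$ is marked, every step of the second sequence has a colored input.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:block}, $\{F\}\cup K(c)\leadsto O\cup U$. Thus $\mysum(U)\le2c$. Mark $F$, and suppose that at some time $m+1$ droplets are colored. By Observation~\ref{obs:color}, each of them is at least $16c$. One of them is among the $|U|$ smallest droplets, so these have sum at least $16c$. This contradicts Observation~\ref{obs:sums}.

So at most $m$ droplets are ever colored. Each of them ends with a value larger than $2c$, and thus it ends in $O$. Now perform first all steps with no colored input. They act on $K(c)$, and they produce $U$ and $m-1$ other droplets, which form $Z$.
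\end{proof}

In three cases, approximate knowledge of $O$ determines how $O$ was obtained. We say that $O=\{o_1,\dots,o_m\}$ has \emph{profile} $(\phi_1,\dots,\phi_m)$ if $|o_i-\phi_iF|\le2c$ for all $i$.

\begin{lemma}\label{lem:rigid}
Let $F$, $Z$ and $O$ be as in Lemma~\ref{lem:peel}. For a suitable numbering $z_1,z_2,\dots$ of $Z$:
\begin{description}
\item[(a)] If $O$ has profile $(\frac12,\frac12)$ then $O=\{2:\frac12(F+z_1)\}$.
\item[(b)] If $O$ has profile $(\frac12,\frac14,\frac14)$ then $O=\{\frac12(F+z_1),\;2:\frac14(F+z_1+2z_2)\}$.
\item[(c)] If $O$ has profile $(\frac38,\frac38,\frac18,\frac18)$ then
\[
O=\{2:\tfrac18(3F+3z_1+2z_2),\;\;2:\tfrac18(F+z_1+2z_2+4z_3)\}.
\]
\end{description}
\end{lemma}

\begin{proof}
Define the \emph{share} of a droplet as the fraction of its fluid that comes from $F$. Shares are averaged just as values are. A droplet with share $\phi$ has its value in $[\phi F,\phi F+c]$. So the final shares are within $\frac{3}{256}$ of the profile. In particular, all droplets become colored, and we number $Z$ in the order of coloring.

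The first step produces two droplets $p=\frac12(F+z_1)$, which proves~(a). In~(b) and~(c) the second step produces two droplets $q=\frac12(p+z_2)$. The colored droplets are now $p,q,q$, with shares $\frac12,\frac14,\frac14$. Another step among them would give shares $\frac38,\frac38,\frac14$, and the largest share cannot grow again. This proves~(b).

In~(c), two or more further steps among these three droplets would make all their shares at least $\frac5{16}$. So the droplet mixed with $z_3$ either is $q$ or has share at least $\frac5{16}$. In the second case all final shares would be at least $\frac5{32}$, which is too large. We therefore obtain two droplets $\frac12(q+z_3)$ with share $\frac18$. The other two droplets are $p$ and $q$, possibly already mixed with each other. A step between these two pairs would raise the sum of the two smallest shares to at least $\frac5{16}$, which is again too large. The profile thus forces the result $\{2:\frac12(p+q),\,2:\frac12(q+z_3)\}$, as claimed.
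\end{proof}

\section{Shift Systems}
\label{sec:systems}

Let $\calP=\{(-2)^{-k}:k\in\Z_{\ge0}\}$. A \emph{shift system} is a finite list of constraints on variables that range over the binary numbers. Two variables are distinguished, the \emph{parameter} $\sigma$ and the \emph{unit} $\eta$. Each constraint has one of three types:
\begin{description}
\item[(L)] a homogeneous linear equation with integer coefficients;
\item[(Z)] $x\in\eta\Z$;
\item[(S)] $\Sh(x,t,p)$, meaning that $|x|\le1$, $t\in\calP$ and $p=tx$.
\end{description}
We always include a constraint $\Sh(\eta,\eta,p)$ with a new variable $p$, so that $\eta\in\calP$.

Our only external tool is the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat,Davis}. It states that for each recursively enumerable $X\subseteq\Z_{\ge0}$ there is an integer polynomial $f$ such that a number $\xi_0\in\Z_{\ge0}$ belongs to $X$ if and only if $f(\xi_0,\xi_1,\dots,\xi_k)=0$ for some integers $\xi_1,\dots,\xi_k$.

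\begin{lemma}\label{lem:system}
For each recursively enumerable $\Lambda$ there is a shift system with the following properties.
\begin{description}
\item[(a)] If it has a solution with $\sigma=4^{-\ell}$, where $\ell\in\Z_{\ge0}$, then $\ell\in\Lambda$.
\item[(b)] Let $\ell\in\Lambda$. For all sufficiently large $R$ and then all sufficiently small $\eta$, both powers of $4$, it has a solution with $\sigma=4^{-\ell}$ in which every other variable has the form $\alpha/R$, $\alpha\eta$ or $\alpha\eta^2$. Here $\alpha$ is an integer that does not depend on $\eta$ and, in the first form, does not depend on $R$ either.
\end{description}
\end{lemma}

\begin{proof}
Apply the theorem above to $X=\{4^\ell:\ell\in\Lambda\}$. Introducing new unknowns, we obtain a system of linear equations and equations $\xi_3=\xi_1\xi_2$ that has an integer solution with $\xi_0=4^\ell$ if and only if $\ell\in\Lambda$.

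We first eliminate general products. Introduce unknowns $R$ and $P$, with $R\ne0$ and $P=4R^2$. Replace each equation $\xi_3=\xi_1\xi_2$ by the bounds $|\xi_1|,|\xi_2|,|\xi_3|\le|R|$ and the following equations, in new unknowns $Q,w,w',i,j$:
\[
(P-1)w=Q-1,\quad(P-1)w'=(Q-1)\xi_2,\quad w-\xi_1=(P-1)i,\quad w'-\xi_3=(P-1)j.
\]
They imply $w'=w\xi_2$, and hence $\xi_3\equiv\xi_1\xi_2\pmod{P-1}$. Since $|\xi_3-\xi_1\xi_2|\le2R^2<P-1$, we get $\xi_3=\xi_1\xi_2$. Conversely, let $\xi_3=\xi_1\xi_2$ and let $R$ be any large power of $4$. Choose $k\ge0$ with $k\equiv\xi_1\pmod{P-1}$, and take $Q=P^k$. Then $w=1+P+\dots+P^{k-1}\equiv\xi_1\pmod{P-1}$, so the four equations can be satisfied. Every remaining product has a factor $R$, $P$ or $Q$, and in this solution these are powers of $4$. We name each such product by a new unknown.

Now represent each integer unknown $\xi$ by a variable $[\xi]\in\eta\Z$, with the meaning $\xi=[\xi]/\eta$, and represent the constant $1$ by $\eta$. Linear equations become constraints of type~(L). The other conditions are translated as follows, with new variables $p$ and $x$ each time:
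\begin{itemize}
\item $\xi'=Y\xi$, where $Y$ is $R$, $P$ or $Q$, becomes $\Sh([\xi],[Y],p)$ and $\Sh([\xi'],\eta,p)$;
\item $|\xi|\le|R|$ with $R\ne0$ becomes $\Sh(x,[R],[\xi])$;
\item $\xi_0=1/\sigma$ becomes $\Sh([\xi_0],\sigma,\eta)$.
\end{itemize}
Each translation implies the condition it replaces, which proves~(a). For~(b), fix a solution of the original system, choose $R$, and extend the solution as above. When $\eta$ is small enough, all constraints hold with $[\xi]=\xi\eta$, $p=\xi'\eta^2$ and $x=\xi/R$. The last form occurs only for unknowns $\xi$ of the original system, and these do not depend on $R$.
\end{proof}

\section{Construction of the Target Sets}
\label{sec:construction}

Fix the shift system from Lemma~\ref{lem:system}. We describe an intended way of mixing a chain, and we let $T_\ell$ be its intended result. All values are rescaled to $[0,1]$ only at the end.

\myparagraph{Stages and wires}
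The chain elements $1,2,4,\dots$ are distributed, in increasing order, among \emph{stages} $1,\dots,s$. Let $c_j$ be the largest element given to stage $j$, and let $c_0=\frac12$. The remaining part $K(\frac12)$ of the chain is called the \emph{tail}.

Stages pass droplets to later stages along \emph{wires}. Each wire has a fixed \emph{nominal value}. The \emph{deviation} of a droplet on the wire is its value minus this nominal value. There are five types of stages. In describing stage $j$ we write $c=c_{j-1}$.

\begin{description}
\item[Guess.] It takes the four elements $h,2h,4h,8h$, where $h=2c$, and mixes them among themselves. It creates four wires with nominal value $\frac{15}{4}h$.

\item[Shift.] It directly follows a guess stage, so $c=8h$. It takes two blocks and converts them into $B(c)\cup B(2^{255}c)$ and the two droplets $G=2^{11}h$ and $F=2^{266}h$. It consumes the third wire of that guess stage, with droplet $z$, and mixes $F,G,z$ among themselves. It creates three wires with nominal value $\frac13(F+G+\frac{15}{4}h)$.
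\end{description}

Each of the other three types takes one block and converts it into $B(c)$ and $F=256c$.

\begin{description}
\item[Copy.] It consumes one wire $z_1$ and creates two wires, as in Lemma~\ref{lem:rigid}(a).
\item[Add.] It consumes two wires $z_1,z_2$ and creates three wires, as in Lemma~\ref{lem:rigid}(b).
\item[Drop.] It consumes one wire $z_3$ and two droplets $z_1,z_2$ from the tail. It forms the four droplets of Lemma~\ref{lem:rigid}(c) and creates no wires.
\end{description}

For these three types, the nominal outputs are obtained by applying the formulas of Lemma~\ref{lem:rigid} to the nominal inputs. Thus, on deviations, copy and add stages act by
\begin{equation}\label{eq:gates}
\delta\mapsto(\tfrac12\delta,\;\tfrac12\delta)\qquad\text{and}\qquad(\delta,\delta')\mapsto(\tfrac12\delta,\;\tfrac14\delta+\tfrac12\delta',\;\tfrac14\delta+\tfrac12\delta').
\end{equation}
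For shift stages we use the constant
\[
\Delta=\frac{F+G}{2h}-\frac{15}{4}=2^{265}+2^{10}-\frac{15}{4}.
\]
Since $3$ divides $2^{255}+1$, both $\Delta/3$ and the nominal value of a shift stage are binary numbers. All wires created by stages $1,\dots,j$ have nominal values in $[1,c_j]$.

\myparagraph{Sources}
The guess and shift stages come first. The wires they leave unconsumed are the \emph{source wires}. We list these stages together with linear equations that we want the source deviations to satisfy. Below, $\delta_1,\delta_2,\dots$ are the deviations on the wires of the stage in question.

\begin{description}
\item[(E1)] Each variable gets a guess stage, and we identify the variable with $\delta_3/h$. We impose all constraints of type~(L) and the equation $\sigma=4^{-\ell}$.
\item[(E2)] Each constraint $x\in\eta\Z$ gets a guess stage, and we impose
\[
(\delta_1,\delta_2,\delta_3)=h\cdot(\eta,\;\eta,\;6x).
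\]
\item[(E3)] Each constraint $\Sh(x,t,p)$ gets three guess stages, each followed by a shift stage. They correspond to the three pairs
\[
(u,y)=(0,\,t),\quad(3x,\,t+3p),\quad(-2x,\,t-2p).
\]
On the shift stage for $(u,y)$ we impose
\[
(\delta_1,\delta_2,\delta_3)=\tfrac13\Delta h\cdot(y-u,\;y-u,\;-2y-u).
\]
\end{description}

\myparagraph{Tests}
Guess and shift stages conserve both the actual and the nominal sum. So when they work as described, the source deviations add up to $0$. We scale each equation above by a power of $2$ and add a multiple of this identity. The equation then takes the form $\sum_ia_i\delta_i=e$, where $i$ ranges over the source wires and the $a_i$ are positive integers. The coefficients do not depend on $\ell$, and $e$ is either $0$ or a fixed binary multiple of $4^{-\ell}$.

By~\eqref{eq:gates}, copy stages can duplicate any deviation and halve it as often as we like. An add stage turns deviations $2^{-k}X$ and $2^{-k-1}Y$ into $2^{-k-2}(X+Y)$. So we can append copy and add stages that create, for each equation, a \emph{test wire} with deviation $2^{-k}\sum_ia_i\delta_i$ for some $k$. Its \emph{prescribed deviation} is $2^{-k}e$.

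Finally, we append a drop stage for each unconsumed wire that is not a test wire. This completes the list of stages. Let $g$ be the number of drop stages, and let $\epsilon=3^{-s}/64$.

\myparagraph{The tail}
The drop stages need $2g$ droplets from the tail. For each of these droplets we reserve four groups $\{h,2h,4h,8h\}$ of tail elements in $(\omega,\epsilon]$, with all groups disjoint. The nominal value of the droplet is the average of the four numbers $\frac{15}{4}h$, so it lies in $(0,\epsilon]$.

Of the $32g$ reserved droplets, $30g$ will not go to drop stages. These form the \emph{bin}, together with enough other tail elements to make its size a power of $2$. The remaining tail elements, which include both copies of $\omega$, are \emph{idle}. All this is possible for every sufficiently small $\omega$, and thus for every sufficiently large $n=|K(c_s)|$.

\myparagraph{The target}
The set $T_\ell$ consists of:
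\begin{itemize}
\item the sets $B(\cdot)$ of all blocks;
\item the four nominal outputs of each drop stage;
\item for each test wire, its nominal value plus its prescribed deviation;
\item the idle elements;
\item one droplet $\mu_\ell$ for each droplet of the bin, where $\mu_\ell$ is chosen to make $\mysum(T_\ell)=2c_s$.
\end{itemize}
It has $n$ elements, each an affine function of $4^{-\ell}$ with binary coefficients. As $\ell$ grows, $\mu_\ell$ tends to the nominal average of the bin, which is positive. We take $\ell_0$ so large that, for $\ell\ge\ell_0$, all elements of $T_\ell$ are positive and all prescribed deviations are at most $\epsilon$ in absolute value. We will increase $\ell_0$ once more in Section~\ref{sec:sufficiency}.

Dividing by $2c_s$ gives a target of the form required in Theorem~\ref{thm:line}. By Lemma~\ref{lem:chain}, it remains to prove that $K(c_s)\leadsto T_\ell$ if and only if $\ell\in\Lambda$.

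\section{Necessity of the Condition $\ell\in\Lambda$}
\label{sec:necessity}

Assume that $K(c_s)\leadsto T_\ell$. We first show that every stage can be taken to work as described, and we then read off a solution of the shift system.

\begin{lemma}\label{lem:wires}
We can assign to each wire a binary value, with deviation at most $\frac1{32}$ in absolute value, so that:
\begin{description}
\item[(a)] test wires have their prescribed deviations, and copy and add stages obey~\eqref{eq:gates};
\item[(b)] the outputs of each guess stage are reachable from its set $\{h,2h,4h,8h\}$;
\item[(c)] the outputs of each shift stage are reachable from its set $\{F,G,z\}$.
\end{description}
\end{lemma}

\begin{proof}
Let $E_j$ be the part of $T_\ell$ that comes from the blocks and the drop outputs of stages $1,\dots,j$. For $j=s,s-1,\dots,0$ we maintain the invariant
\[
K(c_j)\;\leadsto\;E_j\cup W_j\cup U_j .
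\]
Here $U_j$ is some configuration, and $W_j$ consists of the values assigned to the wires that stages $1,\dots,j$ create but do not consume. The deviations in $W_j$ are at most $2\epsilon\cdot3^{s-j}\le\frac1{32}$ in absolute value.

For $j=s$ these wires are the test wires, and the invariant holds by assumption. Suppose that it holds for $j\geq1$. Let $c=c_{j-1}$, and let $O$ consist of the values on the wires created by stage $j$. For a drop stage, let $O$ instead be its four droplets in $T_\ell$.

\mycase{1} A guess stage. Then $\mysum(O)\ge15h-\frac18$, so Lemma~\ref{lem:topfour} gives both~(b) and the invariant for $j-1$.

\mycase{2} A copy, add or drop stage. The nominal sum of $O$ is at least $F+1$, so $\mysum(O)\ge F$ and Lemma~\ref{lem:peel} applies. The nominal inputs other than $F$ lie in $[0,c]$, so $O$ has the corresponding profile of Lemma~\ref{lem:rigid}. We assign to the consumed wires the values $z_i$ given by that lemma.

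For a copy or add stage, the deviations now obey~\eqref{eq:gates}. Inverting~\eqref{eq:gates} multiplies the bound on the deviations by at most $3$.

For a drop stage, let $r_1,r_2\in(0,\epsilon]$ and $r_3$ be the nominal values of $z_1,z_2$ and $z_3$. Since $O$ equals its nominal value exactly,
\[
3z_1+2z_2=3r_1+2r_2\le5\epsilon\qquad\text{and}\qquad4(z_3-r_3)=(r_1+2r_2)-(z_1+2z_2).
\]
As $z_1,z_2\ge0$, both terms in parentheses on the right lie in $[0,5\epsilon]$. Thus $|z_3-r_3|\le2\epsilon$. We put $z_1$ and $z_2$ into $U_{j-1}$.

\mycase{3} A shift stage. Then $\mysum(O)\ge F+G$. Lemma~\ref{lem:peel}, applied to the upper block, gives a pair $Z$ with $\{F\}\cup Z\leadsto O$, and $\mysum(Z)\ge G$. Apply the lemma again to the lower block, with $Z$ in place of $O$. This gives a droplet $z$ with $\{G,z\}\leadsto Z$, which we assign to the consumed wire. So~(c) holds. The deviation of $z$ is the sum of the three deviations in $O$, and the invariant holds for $j-1$.
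\end{proof}

By parts~(b) and~(c), the source deviations add up to $0$. By part~(a), they therefore satisfy (E1)--(E3). In particular, the variables receive binary values that satisfy the constraints of type~(L), and $\sigma=4^{-\ell}$.

\begin{lemma}\label{lem:S}
All constraints of type~(S) are satisfied.
\end{lemma}

\begin{proof}
Consider a constraint $\Sh(x,t,p)$ and the shift stage for one of its pairs $(u,y)$. By~(E3), its outputs satisfy $o_1=o_2$ and $o_1-o_3=\Delta hy$, and its input is $z=\frac{15}{4}h-\Delta hu$. Hence $|u|\le1/(32\Delta)$. In particular, $|x|<\frac1{100}$.

The values $F,G,z$ are distinct, so they were mixed at least once. By Observation~\ref{obs:three}, $o_1-o_3$ is an element of $\calP$ times one of the following numbers, depending on the first step:
\begin{align*}
\tfrac12(F+G)-z&=\Delta h\,(1+u),\\
\tfrac12(F+z)-G&=\Delta h\,(\rho-\tfrac12u),\\
\tfrac12(G+z)-F&=\Delta h\,(-1-\rho-\tfrac12u),
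\end{align*}
where
\[
\rho=1-\frac{3\cdot2^{13}-45}{2\,(2^{267}+2^{12}-15)}.
\]
The numerator of this fraction is positive and smaller than the odd factor of the denominator, so $\rho$ is not a binary number. Since $u$ and $y$ are binary, the second and third options are impossible. Thus $y\in(1+u)\calP$.

For the three pairs this says that $t\in\calP$ and that, for some $t_1,t_2\in\calP$,
\[
t+3p=t_1(1+3x)\qquad\text{and}\qquad t-2p=t_2(1-2x).
\]
Eliminating $p$, we get
\[
5t=2t_1+3t_2+6x(t_1-t_2).
\]
Suppose that $t_1\ne t_2$, and divide this equation by whichever of them is larger in absolute value. The other one becomes a number $r\in\{-\frac12\}\cup[-\frac18,\frac14]$. The right-hand side is then within $9|x|<\frac18$ of $2+3r$ or $3+2r$, and these numbers lie in $\{\frac12\}\cup[\frac{13}{8},\frac72]$. The left-hand side is negative or belongs to $\{\dots,\frac5{16},\frac54,5,20,\dots\}$, so its distance from that set is at least $\frac3{16}$. This is a contradiction. Hence $t_1=t_2=t$, and so $p=tx$.
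\end{proof}

\myparagraph{Completing the proof}
By Lemma~\ref{lem:S}, $|\eta|$ is a power of $2$. Consider a constraint $x\in\eta\Z$. Applying Lemma~\ref{lem:valuation} to its guess stage, scaled by $1/h$, we get $6x=-\eta$ or $v(6x)>v(\eta)$. The first option is impossible because $x$ is binary. So $v(x)\ge v(\eta)$, and the binary number $x/\eta$ is an integer. All constraints thus hold, and Lemma~\ref{lem:system}(a) gives $\ell\in\Lambda$.

\section{Sufficiency of the Condition $\ell\in\Lambda$}
\label{sec:sufficiency}

Let $\ell\in\Lambda$ with $\ell\ge\ell_0$, and take the solutions given by Lemma~\ref{lem:system}(b). We choose $R$ after $\ell$, and $\eta$ after $R$. By a \emph{term} we mean a number $\alpha\theta$, where $\theta\in\{\sigma,\,1/R,\,\eta,\,\eta^2\}$ and $\alpha$ is a binary number that is fixed before $\theta$ is chosen. For $\theta=\sigma$ this means that $\alpha$ depends only on the construction, and not on $\ell$. Each variable is a term.

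Consider a group $\{h,2h,4h,8h\}$ and a term $\alpha\theta$. Write $\alpha/h=2\beta\cdot2^{-i}$ with integers $\beta$ and $i$, and apply Lemma~\ref{lem:guess} with $2^{-k}=2^{-i}\theta$. We obtain the following fact.

\begin{description}
\item[$(*)$] If $\theta$ is small enough, the group can be mixed so that its third deviation from $\frac{15}{4}h$ is $\alpha\theta$ and all four deviations are terms.
\end{description}

We use Lemma~\ref{lem:guess} only finitely many times. So all its requirements are met by first taking $\ell_0$ large, then $R$ large, and then $\eta$ small.

\myparagraph{Running the sources}
We convert all blocks as described in Section~\ref{sec:aux}. In~(E1), we use~$(*)$ to give each variable its value. In~(E2), we have $x=\xi\eta$ for an integer $\xi$ that does not depend on $\eta$, and we use Lemma~\ref{lem:guess} with $\beta=3\xi$ and $2^{-k}=\eta$.

In~(E3), each $u$ is a term and $y=t(1+u)$, where $t=(-2)^{-k}$ for some $k\ge0$. We use~$(*)$ to produce $z=\frac{15}{4}h-\Delta hu$. We then mix $F$ with $G$ and make $k$ further steps on the three droplets. By Observation~\ref{obs:three}, the outputs satisfy $o_1=o_2$ and $o_1-o_3=t\Delta h(1+u)=\Delta hy$. Their deviations add up to $-\Delta hu$, so they are exactly those required in~(E3).

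\myparagraph{Running the other stages}
We run the copy and add stages as described. All equations hold, so the test wires get their prescribed deviations. The deviation on every wire is a fixed binary combination of terms, because $\Delta/3$ is binary. It is therefore a sum of four terms, one for each $\theta$.

Consider a drop stage whose wire has deviation $\delta$. If its tail droplets $z_1$ and $z_2$ have deviations $2\delta$ and $-3\delta$, its outputs take exactly their nominal values, because
\[
3(2\delta)+2(-3\delta)=0\qquad\text{and}\qquad2\delta+2(-3\delta)+4\delta=0.
\]
To produce a tail droplet whose deviation is a sum of terms $\tau_1+\dots+\tau_4$, apply~$(*)$ to its four reserved groups, obtaining droplets with deviations $4\tau_1,\dots,4\tau_4$. Mix these four droplets perfectly and take one of the outputs. The other fifteen droplets of these groups go to the bin.

\myparagraph{Completing the proof}
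All droplets outside the bin now have the values listed in $T_\ell$. The size of the bin is a power of $2$, so we can mix it perfectly. By conservation, the resulting value is $\mu_\ell$. Hence $K(c_s)\leadsto T_\ell$, and the proof of Theorem~\ref{thm:line} is complete.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:consequences}

Apply Theorem~\ref{thm:line} to a set $\Lambda$ that is complete for the recursively enumerable sets. Let $n_0$ be large enough for that theorem and such that $n_0-1$ is a power of $2$. Fix $n\ge n_0$.

\smallskip\noindent(a)
The sets reachable from $I_n$ can be enumerated. The map $\ell\mapsto T_\ell$ is computable, so it reduces $\Lambda$ to reachability from $I_n$, apart from finitely many $\ell$ that can be handled by a table. Since $T_\ell$ has $n$ droplets and sum $1$, the only multiset of $0$'s and $1$'s that could produce it is $I_n$. So $T_\ell$ is producible, or equivalently has minimum waste $0$, exactly when $\ell\in\Lambda$.

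\smallskip\noindent(b)
A bound on the size or the depth leaves only finitely many graphs with $n$ inputs. A bound on the precision leaves only finitely many configurations in $[0,1]$. If any of these bounds were computable, exhaustive search would decide reachability, contradicting~(a).

\smallskip\noindent(c)
Let $T_\ell=\{t_1,\dots,t_{n_0}\}$ be the target for $n_0$ droplets, and let $N=n_0-1$. Define a linear mapping $L_\ell$ by
\[
L_\ell(x)_i=t_ix_1+(1-t_i)\,\frac{x_2+\dots+x_{n_0}}{N}\quad\text{for }i\le n_0,\qquad L_\ell(x)_i=x_i\quad\text{for }i>n_0.
\]
Its coefficients are binary. If $\ell\in\Lambda$, then $L_\ell$ is realized by mixing $x_2,\dots,x_{n_0}$ perfectly and then applying a graph that converts $I_{n_0}$ into $T_\ell$. Conversely, a graph that realizes $L_\ell$ converts $I_n$ into $T_\ell\cup\{(n-n_0):0\}$. These final $0$'s were never mixed with a positive droplet. Deleting them gives $I_{n_0}\leadsto T_\ell$, and so $\ell\in\Lambda$. \qed

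\section{Final Comments}
\label{sec:final}

By~\cite{CC18}, {\Reach} is solvable in polynomial time for targets with one concentration. By Theorem~\ref{thm:main}, it is undecidable for targets with some constant number of concentrations. Our constant $n_0$ comes from a Diophantine definition of a complete set, and we made no effort to keep it small. We do not know the least number of droplets, or of distinct target concentrations, at which undecidability begins. Targets with two concentrations are a natural next case.

Our reduction uses many target droplets to force the structure of the graph. It therefore does not decide whether the minimum waste is computable for a target that consists of a single droplet, and this question from~\cite{CC18,CC19} remains open.

\end{document}
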